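\documentclass{amsart}

\title[Compact conformally flat hypersurfaces]{Compact conformally flat
hypersurfaces in the $4$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\section{Introduction}
Soliton theory is very good at producing local pieces of submanifolds, but it
seldom tells which pieces can belong to a closed one. Conformally flat
hypersurfaces of the $4$-sphere are a case in point. Hertrich-Jeromin
\cite{HJ2} showed that they are an instance of the curved flats of Ferus and
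Pedit \cite{FP}, and their dimension is exceptional. For $n\geq 4$, a theorem of
Cartan \cite{Cartan} and Schouten \cite{Schouten} says that a conformally flat
hypersurface of $S^{n+1}$ has everywhere a principal curvature of multiplicity
at least $n-1$. On this basis the compact ones were analysed by Kulkarni
\cite{Kulkarni} and by do Carmo, Dajczer and Mercuri \cite{CDM}, and Pinkall
\cite{Pinkall} proved that they are conformally equivalent to classical Schottky
manifolds. For $n=3$ the theorem of Cartan and Schouten is false. There is a
large class of \emph{generic} conformally flat hypersurfaces, with three distinct
principal curvatures, and these are the ones that give regular curved flats.
Their local theory is well developed \cite{Lafontaine,HJ1,Suyama,HJ3,BHS}, and Ji
and Li \cite{JL} gave integral formulas for compact hypersurfaces that are generic
at every point. To our knowledge it has remained open whether a compact
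hypersurface can have generic points at all, and which closed $3$-manifolds occur
as conformally flat hypersurfaces.

In this paper we answer both questions. A compact conformally flat hypersurface
of $S^4$, $\R^4$ or $H^4$ has no generic point (Corollary~\ref{cor:cartan}). So
the theorem of Cartan and Schouten, although it fails locally in dimension three,
holds there globally. It follows that every such hypersurface is conformally
equivalent to a classical Schottky manifold (Theorem~\ref{th:schottky}). In
particular it is $S^3$ or a connected sum of $S^2$-bundles over the circle.
Pinkall's theorem is thus true in all dimensions $n\geq3$. We assume nothing
about the topology, the holonomy, the developing map or the set of non-generic
points, and the hypersurface may intersect itself.

What we actually prove is a statement about arbitrary conformally flat
hypersurfaces: no component of the generic set is relatively compact
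(Theorem~\ref{th:main}). On the generic set there are distinguished curvature
line coordinates, in which the metric is described by a scale $r>0$ and an angle
$0<\theta<\pi/2$ (Section~\ref{sec:coordinates}). The equations for $r$ and
$\theta$ are of mixed type, since they contain both the hyperbolic sine-Gordon
and the elliptic sinh-Gordon equation (Section~\ref{sec:examples}). We add up the
three Gauss equations with weights chosen so that the hyperbolic variables
cancel, and obtain a vector field whose divergence has a sign
(Section~\ref{sec:formula}). The weights involve $\theta$ itself and not only its
sine and cosine. This vector field can be cut off near the non-generic points,
however irregular that set may be (Section~\ref{sec:integration}). The passage
to Schottky manifolds (Section~\ref{sec:geometry}) follows the idea of
\cite{Kulkarni,CDM,Pinkall} of cutting along round spheres. Since those papers
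deal with $n\geq4$, we give a complete proof.

\section{Generic points and Guichard coordinates}\label{sec:coordinates}

Let $Q$ be a Riemannian $4$-manifold of constant curvature $c$, and let
$f:M\to Q$ be a smooth immersion of a $3$-manifold without boundary. We write $g$
for the induced metric, $A$ for the shape operator with respect to a local unit
normal $N$, and $k_1\geq k_2\geq k_3$ for the principal curvatures. Throughout,
$(i,j,m)$ is a permutation of $(1,2,3)$. The principal planes have sectional
curvatures
\[
K_{ij}=c+k_ik_j .
\]

\begin{definition}
The hypersurface $f$ is \emph{conformally flat} if $g$ is locally conformal to a
flat metric. A point of $M$ is \emph{generic} if $k_1>k_2>k_3$ there. The open set
of generic points is denoted by $U$.
\end{definition}

Both notions are unchanged by a conformal change of the ambient metric. The
function
\[
r=\sqrt{(k_1-k_2)(k_2-k_3)}
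\]
is continuous on $M$ and independent of the sign of $N$, and $U=\{r>0\}$. On $U$
we define an angle $\theta\in(0,\pi/2)$ by
\begin{equation}\label{eq:theta}
k_1-k_2=r\tan\theta,\qquad k_2-k_3=r\cot\theta,\qquad\text{so that}\quad
k_1-k_3=\frac{r}{\sin\theta\cos\theta}.
\end{equation}
The following lemma goes back to Cartan \cite{Cartan}; in this form it is due to
Hertrich-Jeromin \cite{HJ1}.

\begin{lemma}\label{lem:guichard}
Let $f$ be conformally flat. Near a generic point there are curvature line
coordinates, unique up to $x_i\mapsto\pm x_i+\mathrm{const}$, such that
$\partial_i$ belongs to $k_i$ and
\begin{equation}\label{eq:guichard}
g=\sum_i l_i^2\,dx_i^2,\qquad
(l_1,l_2,l_3)=\frac1r\,(\cos\theta,\,1,\,\sin\theta).
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be an orthonormal principal frame. It also diagonalizes the
Schouten tensor $S$, whose eigenvalues satisfy
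\[
2s_j=c+k_jk_i+k_jk_m-k_ik_m,\qquad s_j-s_i=k_m(k_j-k_i).
\]
Conformal flatness means that $S$ satisfies the Codazzi equation, as $A$ does.
Hence
\[
T=\la(\nabla_{e_i}A)e_j,e_m\ra=(k_j-k_m)\la\nabla_{e_i}e_j,e_m\ra
\quad\text{and}\quad
\la(\nabla_{e_i}S)e_j,e_m\ra=k_iT
\]
are both symmetric in $i,j,m$. This forces $T=0$, that is,
$\la\nabla_{e_i}e_j,e_m\ra=0$.

Put $\gamma_{ij}=\la\nabla_{e_j}e_j,e_i\ra$. The remaining Codazzi equations are
\begin{equation}\label{eq:codazzi}
e_i(k_j)=(k_j-k_i)\gamma_{ij}
\end{equation}
and $e_i(s_j)=(s_j-s_i)\gamma_{ij}=k_m\,e_i(k_j)$. Written out, the latter reads
\[
(k_j-k_m)\,e_i(k_i)+(k_i-k_m)\,e_i(k_j)+(k_j-k_i)\,e_i(k_m)=0 .
\]
By \eqref{eq:theta} the functions in \eqref{eq:guichard} are
$l_j=|(k_j-k_i)(k_j-k_m)|^{-1/2}$. Therefore
\begin{equation}\label{eq:logl}
-2e_i(\log l_j)=\frac{e_i(k_j-k_i)}{k_j-k_i}+\frac{e_i(k_j-k_m)}{k_j-k_m}
=\frac{2e_i(k_j)}{k_j-k_i}=2\gamma_{ij}.
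\end{equation}
Since $[e_i,e_j]=\gamma_{ij}e_j-\gamma_{ji}e_i$, the vector fields $l_ie_i$
commute, and we take them as $\partial_i$.
\end{proof}

As usual we introduce the rotation coefficients $h_{ij}=\partial_il_j/l_i$ for
$i\neq j$. The curvature of an orthogonal metric is given by Lam\'e's formula
\begin{equation}\label{eq:lame}
\partial_ih_{ij}+\partial_jh_{ji}+h_{mi}h_{mj}+K_{ij}\,l_il_j=0 .
\end{equation}
Inserting \eqref{eq:guichard} into $\partial_il_j=h_{ij}l_i$ we find
\begin{equation}\label{eq:drdtheta}
\begin{aligned}
\partial_1r&=-r\cos\theta\,h_{12},
 &\partial_1\theta&=h_{13}-\sin\theta\,h_{12},\\
\partial_2r&=-r(\cos\theta\,h_{21}+\sin\theta\,h_{23}),\quad
 &\partial_2\theta&=\cos\theta\,h_{23}-\sin\theta\,h_{21},\\
\partial_3r&=-r\sin\theta\,h_{32},
 &\partial_3\theta&=\cos\theta\,h_{32}-h_{31}.
\end{aligned}
\end{equation}
The $h_{ij}$ may blow up at the boundary of $U$, but one of their products stays
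under control. Indeed, \eqref{eq:codazzi} and \eqref{eq:logl} give
$h_{2j}=-l_j\,e_2(k_j)/(k_j-k_2)$ for $j=1,3$. As
$e_2(k_j)=\la(\nabla_{e_2}A)e_j,e_j\ra$, it follows that
\begin{equation}\label{eq:product}
\frac{r\,|h_{21}h_{23}|}{l_1l_2l_3}=|e_2(k_1)\,e_2(k_3)|\leq|\nabla A|^2 .
\end{equation}

\section{Examples}\label{sec:examples}

The examples in this section are all known, see \cite{Lafontaine,HJ3}. They are
not used in the proofs.

\begin{example}\label{ex:channel}
A regular envelope of a one-parameter family of $3$-spheres is conformally flat
and has no generic points. Attaching handles of this kind to a round sphere
gives compact conformally flat hypersurfaces diffeomorphic to the connected sum
of any number of copies of $S^1\times S^2$.
\end{example}

\begin{example}\label{ex:hyperbolic}
The cylinder in $\R^4$ over a surface of curvature $-1$ in $\R^3$ is conformally
flat, with principal curvatures $\tan\theta$, $0$, $-\cot\theta$. Here $r=1$, the
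only rotation coefficients that survive are $h_{13}$ and $h_{31}$, and
\eqref{eq:lame} is the sine-Gordon equation
\begin{equation}\label{eq:sine}
\partial_1^2\theta-\partial_3^2\theta=\sin\theta\cos\theta .
\end{equation}
\end{example}

\begin{example}\label{ex:elliptic}
The cylinder over an umbilic-free surface of curvature $+1$ has principal
curvatures $\coth u$, $\tanh u$, $0$ with $u>0$. Now $r=\sin\theta=1/\cosh u$, only
$h_{12}=\partial_1u$ and $h_{21}=\partial_2u$ survive, and we obtain the elliptic
equation
\begin{equation}\label{eq:sinh}
\partial_1^2u+\partial_2^2u=-\sinh u\cosh u .
\end{equation}
\end{example}

\begin{example}\label{ex:cone}
For constant $\theta$ the cone
\[
f=e^{x_2}\bigl(\cos\theta\,e^{ix_1},\,\sin\theta\,e^{ix_3}\bigr)
\in{\mathbb C}^2=\R^4
\]
over a Clifford torus is conformally flat and generic, with $r=e^{-x_2}$ and
$k_2=0$. Dividing by a dilation we get a \emph{compact} generic conformally flat
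hypersurface in the conformally flat manifold $S^3\times S^1$. So the ambient
space in Theorem~\ref{th:main} cannot be an arbitrary conformally flat manifold.
\end{example}

\begin{example}\label{ex:curvedflat}
A conformally flat hypersurface of $S^4$ can be lifted locally to a flat
submanifold of the light cone in $\R^{5,1}$. The Gauss map of this lift is a curved
flat in
\[
\frac{{\bf O}(5,1)}{{\bf O}(3)\times{\bf O}(2,1)},
\]
see \cite{HJ2}. On $U$ it induces a constant multiple of the flat Lorentzian
metric $dx_1^2-dx_2^2+dx_3^2$, and the coordinates of Lemma~\ref{lem:guichard} are
those given by the developing isometry of \cite{FP}.
\end{example}

\section{A divergence formula}\label{sec:formula}

From now on $f$ is conformally flat. We put
\[
t=\theta-\frac\pi4,\qquad\text{so that}\quad
|t|<\frac\pi4\quad\text{and}\quad -t\cos2\theta=t\sin2t\geq0 .
\]
Given two smooth functions $\phi$ and $w$ of $r>0$, we define symmetric weights
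$\omega_{ij}=\omega_{ji}$ by
\begin{equation}\label{eq:weights}
\omega_{12}=\phi\sin\theta-rw'\,t\cos\theta,\qquad
\omega_{23}=\phi\cos\theta+rw'\,t\sin\theta,\qquad
\omega_{13}=-w,
\end{equation}
and a vector field
\begin{equation}\label{eq:X}
X=\frac1{l_1l_2l_3}\sum_{i\neq j}\omega_{ij}\,h_{ij}\,\partial_i .
\end{equation}
Reversing $x_i$ changes the signs of both $h_{ij}$ and $\partial_i$. Reversing $N$
exchanges the indices $1$ and $3$ and replaces $\theta$ by $\pi/2-\theta$, which
exchanges the expressions for $\omega_{12}$ and $\omega_{23}$. Hence $X$ is a
well-defined smooth vector field on all of $U$.

\begin{lemma}\label{lem:formula}
The divergence of $X$ with respect to $g$ is given by
\begin{equation}\label{eq:formula}
-\dv X=\K+\frac{q_1\,(h_{12}^2+h_{21}^2)+q_3\,(h_{32}^2+h_{23}^2)
+q\,h_{21}h_{23}}{l_1l_2l_3},
\end{equation}
where
\begin{align*}
\K&=r\phi\,(K_{12}+K_{23})-rw\,K_{13}
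 +rw'\,t\,(k_1-k_3)\bigl(\sin^2\!\theta\,K_{23}-\cos^2\!\theta\,K_{12}\bigr),\\
q_1&=(\phi+r\phi'-rw')\sin\theta\cos\theta+rw'\,t\sin2t-r^2w''\,t\cos^2\theta,\\
q_3&=(\phi+r\phi'-rw')\sin\theta\cos\theta+rw'\,t\sin2t+r^2w''\,t\sin^2\theta,\\
q&=r\phi'-\phi+rw'-w .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:X} and \eqref{eq:lame},
\[
-l_1l_2l_3\dv X=-\sum_{i\neq j}\partial_i(\omega_{ij}h_{ij})
=\sum_{i<j}\omega_{ij}K_{ij}l_il_j+E_1+E_2+E_3,
\]
where
\[
E_i=\omega_{jm}h_{ij}h_{im}-h_{ij}\,\partial_i\omega_{ij}
-h_{im}\,\partial_i\omega_{im}.
\]
Since $(l_1l_2l_3)^{-1}=r^2(k_1-k_3)$, the sum over $i<j$ equals $l_1l_2l_3\K$.

To compute the $E_i$ we let the operators
\[
\delta_1=\cos\theta\;r\partial_r+\sin\theta\;\partial_\theta,\qquad
\delta_3=\sin\theta\;r\partial_r-\cos\theta\;\partial_\theta
\]
act on functions $\omega(r,\theta)$. Then \eqref{eq:drdtheta} becomes
\begin{align*}
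\partial_1\omega&=-(\delta_1\omega)\,h_{12}+(\partial_\theta\omega)\,h_{13},\\
\partial_2\omega&=-(\delta_1\omega)\,h_{21}-(\delta_3\omega)\,h_{23},\\
\partial_3\omega&=-(\delta_3\omega)\,h_{32}-(\partial_\theta\omega)\,h_{31}.
\end{align*}
Using $\partial_\theta\omega_{13}=0$ we get
\begin{align*}
E_1&=(\delta_1\omega_{12})\,h_{12}^2
 +(\omega_{23}-\partial_\theta\omega_{12}+\delta_1\omega_{13})\,h_{12}h_{13},\\
E_3&=(\delta_3\omega_{23})\,h_{32}^2
 +(\omega_{12}+\partial_\theta\omega_{23}+\delta_3\omega_{13})\,h_{32}h_{31},\\
E_2&=(\delta_1\omega_{12})\,h_{21}^2+(\delta_3\omega_{23})\,h_{23}^2
 +(\omega_{13}+\delta_3\omega_{12}+\delta_1\omega_{23})\,h_{21}h_{23}.
\end{align*}
The weights \eqref{eq:weights} satisfy
\begin{equation}\label{eq:resonance}
\partial_\theta\omega_{12}=\omega_{23}-rw'\cos\theta,\qquad
\partial_\theta\omega_{23}=-\omega_{12}+rw'\sin\theta,
\end{equation}
while $\delta_1\omega_{13}=-rw'\cos\theta$ and
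$\delta_3\omega_{13}=-rw'\sin\theta$. So the terms containing $h_{13}$ and $h_{31}$
vanish. Finally,
\begin{align*}
r\partial_r\omega_{12}&=r\phi'\sin\theta-(rw'+r^2w'')\,t\cos\theta,\\
r\partial_r\omega_{23}&=r\phi'\cos\theta+(rw'+r^2w'')\,t\sin\theta .
\end{align*}
Together with \eqref{eq:resonance} this gives $\delta_1\omega_{12}=q_1$,
$\delta_3\omega_{23}=q_3$ and
$\omega_{13}+\delta_3\omega_{12}+\delta_1\omega_{23}=q$.
\end{proof}

The choice that matters is $\phi=w=r$. For it we have
\[
q=0,\qquad q_1=q_3=r\,(\sin\theta\cos\theta+t\sin2t)>0,
\]
and the corresponding function $\K$, which we call $\K_0$, is positive as well.

\begin{lemma}\label{lem:positive}
If $c\geq0$, then $\K_0\geq(1-\pi^2/16)\,r^4$ on $U$.
\end{lemma}

\begin{proof}
From $K_{ij}=c+k_ik_j$ and \eqref{eq:theta} we obtain
\begin{align*}
K_{12}+K_{23}-K_{13}&=c+k_2^2+r^2,\\
\sin^2\!\theta\,K_{23}-\cos^2\!\theta\,K_{12}
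&=(c+k_2^2)\sin2t-2k_2r\sin\theta\cos\theta .
\end{align*}
Hence
\[
\K_0=r^2\bigl(c+(k_2-tr)^2+(1-t^2)r^2\bigr)+r(k_1-k_3)(c+k_2^2)\,t\sin2t .
\]
Every summand is non-negative, and $t^2<\pi^2/16<1$.
\end{proof}

\begin{remark}
Equations \eqref{eq:resonance} describe a harmonic oscillator in $\theta$ driven
at its own frequency. Their solutions therefore grow linearly in $\theta$, and this
is the origin of the factor $t$. Lemma~\ref{lem:positive} depends on $\theta$
being confined to $(0,\pi/2)$.
\end{remark}

\begin{remark}
For $\phi=w=r$ the formula joins two classical arguments. In
Example~\ref{ex:hyperbolic} it is just \eqref{eq:sine}, whose integrated form is
the formula of Hazzidakis behind Hilbert's theorem. In Example~\ref{ex:elliptic} it
is \eqref{eq:sinh} multiplied by the positive, decreasing function
$\sin\theta\,(\sin\theta-t\cos\theta)$ of $u$, as in an integral proof of Liebmann's
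theorem.
\end{remark}

\section{Integration over the generic set}\label{sec:integration}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $f:M\to Q$ be a conformally flat hypersurface of a Riemannian $4$-manifold of
constant curvature $c\geq0$. Then no connected component of the set of generic
points has compact closure in $M$.
\end{theorem}

\begin{remark}
Neither $M$ nor $Q$ has to be complete, orientable or simply connected, and
nothing is assumed about the boundary of $U$. For $\phi=w=r$ the field $X$ need not
be bounded near that boundary. We use the freedom in $\phi$ and $w$ to cut it off
in two stages, in such a way that the only error term without a sign is the one
controlled by \eqref{eq:product}.
\end{remark}

\begin{proof}[Proof of the Theorem]
Suppose that $U_0$ is a component of $U$ with compact closure. Then $U_0$ has finite
volume, and $|A|$ and $|\nabla A|$ are bounded on it. As $r$ vanishes on
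$\partial U_0$, the set $U_0\cap\{r\geq\varepsilon\}$ is compact for every
$\varepsilon>0$.

Since $\log4>1$, there is a smooth non-decreasing function $\chi:\R\to[0,1]$ with
\[
\chi=0\ \text{ on }(-\infty,1],\qquad \chi=1\ \text{ on }[4,\infty),\qquad
\rho\,\chi'(\rho)\leq1\ \text{ for all }\rho .
\]
For $\varepsilon>0$ we choose
\[
w(r)=\int_0^r\chi\Bigl(\frac{\rho}{4\varepsilon}\Bigr)\,d\rho,\qquad
\phi(r)=2r\,\chi\Bigl(\frac r\varepsilon\Bigr)-w(r),
\]
and write $\K_\varepsilon$ for the corresponding function $\K$. Note that
\begin{equation}\label{eq:bounds}
0\leq w\leq r,\qquad 0\leq w'\leq1,\qquad 0\leq rw''\leq1,\qquad 0\leq\phi\leq2r .
\end{equation}
Both $\phi$ and $w$ vanish for $r\leq\varepsilon$. Thus the restriction of $X$ to
$U_0$ has compact support, and the integral of \eqref{eq:formula} over $U_0$ is zero.
We estimate the quadratic terms in two ranges of $r$.

If $r\geq4\varepsilon$, then $\phi=2r-w$. Hence $q=0$, and by \eqref{eq:bounds}
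\[
\phi+r\phi'-rw'=4r-w-2rw'\geq r .
\]
Because $|t|<1$, and because $t$ has the sign of $\tan\theta-1$, we have
\[
t\cos^2\theta\leq\sin\theta\cos\theta,\qquad
-t\sin^2\theta\leq\sin\theta\cos\theta .
\]
Since $0\leq r^2w''\leq r$, it follows that $q_1\geq0$ and $q_3\geq0$.

If $r\leq4\varepsilon$, then $w$, $w'$ and $w''$ vanish, and $\phi$ is non-negative
and non-decreasing. Again $q_1=q_3\geq0$. Moreover
\[
q=r\phi'-\phi=2r\cdot\frac r\varepsilon\,\chi'\Bigl(\frac r\varepsilon\Bigr)
\]
lies between $0$ and $2r$, and it vanishes for $r\leq\varepsilon$.

In view of \eqref{eq:product}, the integrated formula therefore yields
\[
\int_{U_0}\K_\varepsilon\;\leq\;
2\int_{U_0\cap\{\varepsilon\leq r\leq4\varepsilon\}}|\nabla A|^2 .
\]
Let $\varepsilon\to0$. The right hand side tends to zero by dominated convergence.
On the left, $\phi\to r$, $w\to r$ and $w'\to1$ for each $r>0$, so that
$\K_\varepsilon\to\K_0$ pointwise on $U_0$. By \eqref{eq:bounds} the functions
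$\K_\varepsilon$ are uniformly bounded. We conclude that $\int_{U_0}\K_0\leq0$, which
contradicts Lemma~\ref{lem:positive}.
\end{proof}

The spaces $\R^4$ and $H^4$ are conformally equivalent to open subsets of $S^4$.
So we obtain the global form of the theorem of Cartan and Schouten.

\begin{corollary}\label{cor:cartan}
A compact conformally flat hypersurface of $S^4$, $\R^4$ or $H^4$ has at most two
distinct principal curvatures at every point. The same holds for compact
conformally flat hypersurfaces of any flat or spherical $4$-manifold.
\end{corollary}

\section{Geometry of compact hypersurfaces}\label{sec:geometry}

By a \emph{holed sphere} we mean the complement in $S^3$ of finitely many, possibly
no, open round balls with disjoint closures. Consider a holed sphere with holes
$B_1,B_1',\dots,B_p,B_p'$, and M\"obius transformations taking $B_j$ onto
$S^3\setminus\overline{B_j'}$. Using these to identify $\partial B_j$ with
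$\partial B_j'$, we get a closed conformally flat manifold, called a \emph{classical
Schottky manifold}. It is $S^3$ if $p=0$, and otherwise a connected sum of $p$
bundles over the circle with fibre $S^2$.

\begin{theorem}\label{th:schottky}
Let $M$ be a compact connected conformally flat $3$-manifold which admits a conformal
immersion into $S^4$, $\R^4$ or $H^4$. Then $M$ is conformally equivalent to a
classical Schottky manifold.
\end{theorem}

\begin{remark}
In particular $\pi_1(M)$ is free. So no conformally flat metric on a closed
hyperbolic or flat manifold, on a spherical space form other than $S^3$, or on the
product of a circle with a closed surface of positive genus is induced by an
immersion into $\R^4$. For the round $\R P^3$ this was shown by Chern and Simons
\cite{CS} by means of their invariant.
\end{remark}

We may assume that $f:M\to S^4\subset\R^5$, and we give $M$ the induced metric. By
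Corollary~\ref{cor:cartan} the principal curvature $k=k_2$ has multiplicity at least
two everywhere. It is locally Lipschitz, and smooth on the open set $M_*$ of
non-umbilic points. In $\R^{5,1}=\R^5\oplus\R$ we put
\[
F=(f,1),\qquad s=(N+kf,\,k).
\]
Then $F$ is null, and $s$ is a spacelike unit vector orthogonal to $F$ and $dF$. It
represents the curvature sphere and is defined up to sign. Wherever $k$ is
differentiable,
\begin{equation}\label{eq:ds}
ds=-dF\circ(A-k)+dk\;F .
\end{equation}
The orthogonal projection $\Pi$ onto $s^\perp$ is a well-defined Lipschitz function on
$M$. The next lemma is a special case of a theorem of Reckziegel \cite{Reckziegel}.

\begin{lemma}\label{lem:leaves}
The eigenspaces of $k$ on $M_*$ are tangent to a foliation. Each leaf is mapped by $f$
diffeomorphically onto a round $2$-sphere, and $\Pi$ is constant on it.
\end{lemma}

\begin{proof}
Locally on $M_*$ we have $A-k=\mu\,\la e,\cdot\,\ra\,e$ with a unit field $e$ and
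$\mu\neq0$. By the Codazzi equation $dk$ vanishes on $e^\perp$. So \eqref{eq:ds} shows
that $ds$ has rank one and kernel $e^\perp$. More precisely, locally
$s=\sigma\circ\tau$ for a unit speed curve $\sigma$ and a function $\tau$ with
\[
d\tau=\mu\,\la e,\cdot\,\ra,\qquad
\dot\sigma\circ\tau=-dF(e)+\frac{e(k)}{\mu}\,F .
\]
The level sets of $\tau$ define the foliation. Along a leaf $L$ the vectors $\sigma$,
$\dot\sigma$, $\ddot\sigma$ are constant up to sign. We have
$\la F,\sigma\ra=\la F,\dot\sigma\ra=0$, so $f(L)$ lies in a round $2$-sphere.
Differentiating $\la F,\dot\sigma\ra=0$ along $e$ gives $\la F,\ddot\sigma\ra=1/\mu$.
Thus $|\mu|$ is bounded away from zero on $L$, and $L$ stays in a compact subset of
$M_*$. Hence $L$ is complete, and $f|_L$ is a Riemannian covering of a round
$2$-sphere.
\end{proof}

By Reeb stability every leaf has a neighbourhood $S^2\times(-1,1)$ foliated as a
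product.

Next we relate $\Pi$ to the holonomy of the conformal structure. Let
$\psi:\tilde M\to S^3$ be a developing map on the universal cover \cite{Kuiper}. Lift it
to a map $D$ into the future light cone of $\R^{4,1}$, scaled so that it induces $g$. Let
$\hat D$ be the null vector orthogonal to $dD$ with $\la D,\hat D\ra=1$. Likewise, let
$\hat F\in s^\perp$ be the null vector orthogonal to $dF$ with $\la F,\hat F\ra=1$. We
define linear isometries $\Phi(x):\R^{4,1}\to s(x)^\perp$ by
\[
\Phi D=F,\qquad \Phi\circ dD=dF,\qquad \Phi\hat D=\hat F .
\]
The map $\Phi$ is locally Lipschitz on $\tilde M$. If $\alpha$ is a deck transformation
with holonomy $\rho(\alpha)\in{\bf O}(4,1)$, then $D\circ\alpha=\rho(\alpha)D$, and
therefore
\begin{equation}\label{eq:equivariant}
\Phi(\alpha x)=\Phi(x)\,\rho(\alpha)^{-1}.
\end{equation}

\begin{lemma}\label{lem:holonomy}
Along every smooth curve in $\tilde M$ we have $\dot\Phi=\dot\Pi\,\Phi$ almost everywhere.
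In particular $\Phi$ is constant on each lifted leaf, and $\psi$ maps each lifted leaf
diffeomorphically onto a round $2$-sphere.
\end{lemma}

\begin{proof}
There are symmetric bilinear forms $S_1$ and $S_2$ such that
\[
\nabla^2D=-g\,\hat D-S_1\,D,\qquad
\nabla^2F=-g\,\hat F-S_2\,F+\la(A-k)\,\cdot\,,\cdot\,\ra\,s .
\]
The Gauss equation of $D$ shows that $S_1$ is the Schouten tensor of $g$. As $A-k$ has
rank at most one, the last term does not contribute to the Gauss equation of $F$, and
so $S_2=S_1$. Consequently the skew-symmetric endomorphism $\Phi^{-1}\Pi\dot\Phi$ of
$\R^{4,1}$ annihilates $D$ and the image of $dD$. These span a hyperplane, so the
endomorphism is zero. Differentiating $\Pi\Phi=\Phi$ now gives $\dot\Phi=\dot\Pi\Phi$. The
last assertion follows from Lemma~\ref{lem:leaves} and $D=\Phi^{-1}F$.
\end{proof}

\begin{proof}[Proof of the Theorem]
If we cut $M$ along finitely many leaves, we get compact connected pieces
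$P_1,\dots,P_N$ bounded by spheres. Let $p$ be the first Betti number of the dual
graph, and let $\nu$ be the number of pieces that are not simply connected. By van
Kampen's theorem $\pi_1(M)$ is the free product of the $\pi_1(P_j)$ and a free group of
rank $p$. By Grushko's theorem $p+\nu$ is at most the rank of $\pi_1(M)$. So we can
choose the family of leaves, possibly empty, such that $2p+\nu$ is maximal.

\smallskip
\emph{Step 1. The holonomy of every piece $P$ is trivial.} We may assume that $P$ is not
simply connected. Let $L$ be a leaf in its interior. Cutting along $L$ cannot increase
$2p+\nu$. Hence $L$ separates $P$, and one of the two sides is simply connected. Only
one side is, and we denote it by $B_L$; it is an open subset of $P$.

Any two of these sets are nested or disjoint. Indeed, the only other possibility is
$P\setminus B_L\subset B_{L'}$. But $\pi_1(P)$ is carried by $P\setminus B_L$, so it would
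then be trivial. Moreover, $L\subset B_{L'}$ for every nearby leaf $L'$ on the other side
of $L$. So there are countably many leaves $L_1,L_2,\dots$ such that the sets $B_{L_j}$
cover all non-umbilic interior points of $P$. We put
\[
G_J=B_{L_1}\cup\dots\cup B_{L_J},\qquad G=\bigcup_JG_J .
\]
Each component of $G_J$ is one of the sets $B_{L_j}$.

Let $H$ be the mean curvature and $A^\circ=A-H$ the trace-free part of $A$. The set $Z$ of
umbilics at which $\nabla A^\circ\neq0$ has measure zero. At any other umbilic the Codazzi
equation $\dv A^\circ=2\,dH$ gives $dH=0$. Since $|k-H|\leq|A^\circ|$, the function $k$ is
differentiable there with $dk=0$, and $d\Pi=0$ by \eqref{eq:ds}.

By Fubini's theorem every free homotopy class in $P$ contains a smooth loop
$\gamma:[0,1]\to P\setminus\partial P$ such that $\gamma^{-1}(Z)$ has measure zero. If
$\gamma$ lies in $G$, then it lies in some $G_J$ and is contractible. Otherwise we may
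assume that $\gamma(0)=\gamma(1)\notin G$. Consider $\Phi$ along a lift of $\gamma$. On each
component $(a,b)$ of $\gamma^{-1}(G_J)$ the loop runs in one of the sets $B_{L_j}$, with both
end points on $L_j$. As the closure of $B_{L_j}$ is simply connected, the lifted end points
lie on the same lifted leaf. Hence $\Phi(a)=\Phi(b)$ by Lemma~\ref{lem:holonomy}. Thus the
integral of $\dot\Phi$ over $\gamma^{-1}(G_J)$ vanishes for every $J$, and
\[
\Phi(1)-\Phi(0)=\int_{[0,1]\setminus\gamma^{-1}(G)}\dot\Pi\,\Phi .
\]
For almost every parameter in this domain of integration, $\gamma$ is at an umbilic
outside $Z$, where $d\Pi=0$. So $\Phi(1)=\Phi(0)$, and by \eqref{eq:equivariant} the holonomy
of $\gamma$ is trivial.

\smallskip
\emph{Step 2. Every piece $P$ is conformally a holed sphere.} By Step~1 the developing map
defines a conformal immersion $P\to S^3$. By Lemma~\ref{lem:holonomy} it maps each boundary
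component diffeomorphically onto a round sphere. Attach to that component the round ball
which lies on the side opposite to the image of a collar. The result is a closed connected
manifold with a local homeomorphism to $S^3$, and such a map is a homeomorphism.

\smallskip
\emph{Step 3. Reassembling $M$.} By Liouville's theorem the holed spheres are glued to each
other by M\"obius transformations. Gluing two different holed spheres along one pair of
boundary spheres puts one of them into a hole of the other, and gives again a holed sphere.
After performing the gluings along a maximal tree of the dual graph, we are left with a
single holed sphere. Its $2p$ boundary spheres are identified in pairs as in the definition
of a classical Schottky manifold.
\end{proof}

\begin{remark}
Together with Example~\ref{ex:channel}, Theorem~\ref{th:schottky} determines the
diffeomorphism types of orientable compact conformally flat hypersurfaces of $\R^4$: they are
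$S^3$ and the connected sums of copies of $S^1\times S^2$. We do not address here which
Schottky structures on these manifolds are realized.
\end{remark}

\begin{remark}
The sign in \eqref{eq:formula} comes from the Lorentzian relation $l_1^2-l_2^2+l_3^2=0$. For
the curved flats that describe hyperbolic $3$-manifolds in $\R^5$ one has $l_1^2+l_2^2+l_3^2=1$
instead, and the same computation produces differences $h_{ij}^2-h_{ji}^2$. So our method does
not decide the higher-dimensional version of Hilbert's theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHS}
F.E. Burstall, U. Hertrich-Jeromin, Y. Suyama,
{\it Curvilinear coordinates on generic conformally flat hypersurfaces and constant
curvature $2$-metrics},
J. Math. Soc. Japan {\bf 70} (2018), 617--649.

\bibitem{CDM}
M. do Carmo, M. Dajczer, F. Mercuri,
{\it Compact conformally flat hypersurfaces},
Trans. Amer. Math. Soc. {\bf 288} (1985), 189--203.

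\bibitem{Cartan}
\'E. Cartan,
{\it La d\'eformation des hypersurfaces dans l'espace conforme r\'eel \`a $n\geq5$
dimensions},
Bull. Soc. Math. France {\bf 45} (1917), 57--121.

\bibitem{CS}
S.-S. Chern, J. Simons,
{\it Characteristic forms and geometric invariants},
Ann. of Math. {\bf 99} (1974), 48--69.

\bibitem{FP}
D. Ferus, F. Pedit,
{\it Curved flats in symmetric spaces},
Manuscripta Math. {\bf 91} (1996), 445--454.

\bibitem{HJ1}
U. Hertrich-Jeromin,
{\it On conformally flat hypersurfaces and Guichard's nets},
Beitr\"age Algebra Geom. {\bf 35} (1994), 315--331.

\bibitem{HJ2}
U. Hertrich-Jeromin,
{\it On conformally flat hypersurfaces, curved flats and cyclic systems},
Manuscripta Math. {\bf 91} (1996), 455--466.

\bibitem{HJ3}
U. Hertrich-Jeromin,
{\it Introduction to M\"obius differential geometry},
London Math. Soc. Lecture Note Ser. {\bf 300}, Cambridge Univ. Press, 2003.

\bibitem{JL}
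X. Ji, T. Li,
{\it Generic conformally flat hypersurfaces in $\R^4$},
preprint (2017).

\bibitem{Kuiper}
N.H. Kuiper,
{\it On conformally-flat spaces in the large},
Ann. of Math. {\bf 50} (1949), 916--924.

\bibitem{Kulkarni}
R.S. Kulkarni,
{\it Conformally flat manifolds},
Proc. Nat. Acad. Sci. U.S.A. {\bf 69} (1972), 2675--2676.

\bibitem{Lafontaine}
J. Lafontaine,
{\it Conformal geometry from the Riemannian viewpoint},
in: Conformal Geometry, Aspects Math. E12, Vieweg, 1988, 65--92.

\bibitem{Pinkall}
U. Pinkall,
{\it Compact conformally flat hypersurfaces},
in: Conformal Geometry, Aspects Math. E12, Vieweg, 1988, 217--236.

\bibitem{Reckziegel}
H. Reckziegel,
{\it Completeness of curvature surfaces of an isometric immersion},
J. Differential Geom. {\bf 14} (1979), 7--20.

\bibitem{Schouten}
J.A. Schouten,
{\it \"Uber die konforme Abbildung $n$-dimensionaler Mannigfaltigkeiten mit quadratischer
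Ma\ss bestimmung auf eine Mannigfaltigkeit mit euklidischer Ma\ss bestimmung},
Math. Z. {\bf 11} (1921), 58--88.

\bibitem{Suyama}
Y. Suyama,
{\it Conformally flat hypersurfaces in Euclidean $4$-space},
Nagoya Math. J. {\bf 158} (2000), 1--42.

\end{thebibliography}
\end{document}
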